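\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\iy}{\infty}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of the five-spectra theorem for\\[0.2cm] functional-differential operators with involution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko proved that a second-order functional-differential operator with reflection and with integrable complex coefficients is determined by five spectra. We give a short proof of this theorem, and of the underlying uniqueness theorem for matrix Sturm-Liouville operators with a complex weight, under the original hypotheses. The quotient of the fundamental matrices of two problems satisfies a linear differential equation, and equality of the Weyl matrices provides a boundary condition for it. An a priori estimate for this boundary value problem, obtained by variation of constants, replaces the Birkhoff solutions, the asymptotics of solutions and the adjoint problem.

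\medskip

{\bf Keywords:} inverse spectral problems; involution; matrix Sturm-Liouville operator; Weyl matrix; a priori estimate.

\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34K29 34K08 34A55 34B24

\section{Introduction} \label{sec:intr}

This note deals with the recovery of a functional-differential operator with involution from spectra. The involution is the reflection $x \mapsto -x$, and the equation is
\begin{equation} \label{equ}
-\al u''(x) - u''(-x) + p(x) u(x) + q(x) u(-x) = \la u(x), \quad x \in (-1, 1).
\end{equation}
Here $p, q \in L_1(-1,1)$ are complex-valued, the number $\al \in (-1,1) \cup (\mathbb C \setminus \mathbb R)$ is known, and $\la$ is the spectral parameter. Solutions have absolutely continuous first derivatives and satisfy the equation almost everywhere.

For the direct spectral theory of such operators, see Vladykina and Shkalikov \cite{VSh19}. The inverse problem was posed by Bondarenko, who proved that five spectra determine $p$ and $q$ \cite[Theorem~4.3]{Bond22}. Following an observation of Buterin, she passed to the matrix problem
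\begin{gather} \label{eqY}
-Y'' + Q(x) Y = \la W Y, \quad x \in (0,1), \\ \label{bc}
Y(0) = 0, \quad V(Y) := T Y'(1) - T^{\perp} Y(1) = 0,
\end{gather}
and showed that its Weyl matrix determines $Q$ \cite[Theorem~3.4]{Bond22}. In this problem $Y$ takes values in $\mathbb C^2$, the $(2 \times 2)$ matrix $Q$ has entries in $L_1(0,1)$, $T$ is an orthogonal projector, $T^{\perp} = I - T$, and
\begin{equation} \label{W}
W = \diag\{w_1, w_2\}, \quad w_1 w_2 \ne 0, \quad w_1/w_2 \notin (0, \iy).
\end{equation}

For the scalar equation, uniqueness goes back to Borg and Marchenko (see \cite{Borg46, Mar86}). Short proofs were found by Gesztesy and Simon \cite{GS00} and by Bennewitz \cite{Ben01}. The matrix case with $W = I$ is treated in \cite{GS00, Yur06}, and a related theorem for first-order systems, with the monodromy matrix as the data, is due to Malamud \cite{Mal15}.

For the weight \eqref{W}, the only proof known to us is the original one. It follows the method of spectral mappings of Leibenson and Yurko \cite{Leib66, Yur02}. Birkhoff solutions are constructed sector by sector, and they yield the asymptotics of the cosine-type, sine-type and Weyl solutions on certain rays. The adjoint equation is then introduced, and its Weyl matrix is identified with the original one. The matrix of spectral mappings $P$ is written through the solutions of both equations and estimated term by term. Finally, the five characteristic functions are recovered from their zeros and their asymptotics.

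Our proof estimates $P$ directly from its own differential equation. By definition, $P = I$ at $x = 0$. Equality of the Weyl matrices means that, at $x = 1$, the matrix $P$ preserves the boundary condition $V(Y) = 0$. On suitable rays, three of the four blocks of $P$ can be integrated stably from $x = 0$ and the fourth from $x = 1$, where the boundary condition expresses it through the other three. This gives the required bound at once. We need no Birkhoff solutions, no adjoint equation, and no asymptotic formulas for solutions or characteristic functions.

From \cite{Bond22} we keep the reduction to matrix form, the choice of rays, the matrix $P$, and the use of Cramer's rule and of the theorems of Phragm\'en-Lindel\"of and Hadamard. Integrating each component of a system from its stable end is a classical device of Birkhoff and Levinson (see \cite{CL55}), which Beals and Coifman \cite{BC84} applied to equations with a commutator. What we add is its application to $P$ itself, with the spectral data as a boundary condition. No result of these papers is used below.

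Section~\ref{sec:prelim} gives the reduction and the elementary tools. Section~\ref{sec:matr} proves uniqueness for the matrix problem, and Section~\ref{sec:inv} deduces the five-spectra theorem.

\section{Preliminaries} \label{sec:prelim}

Throughout, $|X|$ is the largest modulus of the entries of a vector or matrix $X$, and $\|X\|_1 = \int_0^1 |X(x)|\,dx$. The letter $c$ stands for various positive constants that depend only on the coefficients of the problems under consideration.

\subsection{Reduction to the matrix form} \label{sec:red}

For $x \in [0,1]$, put
\begin{equation} \label{Z}
Z(x) = \begin{bmatrix} u(x-1) \\ u(1-x) \end{bmatrix}, \qquad Y = UZ, \qquad U = U^{-1} = \frac{1}{\sqrt 2} \begin{bmatrix} 1 & 1 \\ 1 & -1 \end{bmatrix}.
\end{equation}
Write \eqref{equ} at the points $x-1$ and $1-x$. Since $U \left[\begin{smallmatrix} \al & 1 \\ 1 & \al \end{smallmatrix}\right] U = \diag\{\al + 1, \al - 1\}$, the result is \eqref{eqY} with
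\begin{equation} \label{Q}
W = \diag\Bigl\{ \frac{1}{\al+1}, \frac{1}{\al-1} \Bigr\}, \qquad
Q(x) = W U \begin{bmatrix} p(x-1) & q(x-1) \\ q(1-x) & p(1-x) \end{bmatrix} U.
\end{equation}
The assumption on $\al$ gives \eqref{W}. The continuity of $u$ and $u'$ at zero is the condition $V(Y) = 0$ with $T = \diag\{1,0\}$. Thus \eqref{Z} identifies the solutions of \eqref{equ} with the solutions of \eqref{eqY} such that $V(Y) = 0$. By \eqref{Q}, the matrix $Q$ determines $p$ and $q$.

From here to the end of Section~\ref{sec:matr}, $Q$, $W$ and $T$ are arbitrary matrices of the classes described in Section~\ref{sec:intr}.

\subsection{Entire functions} \label{sec:ent}

Let $F(x,\la)$ be the $(4 \times 4)$ matrix that takes the Cauchy data $(Y, Y')$ of a solution of \eqref{eqY} at $0$ to its Cauchy data at $x$:
$$
F' = \begin{bmatrix} 0 & I \\ Q - \la W & 0 \end{bmatrix} F, \qquad F(0,\la) = I.
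$$
It is entire in $\la$, and $\det F = 1$ because the coefficient matrix has zero trace. Put $\sigma = 1 + |\la|^{1/2}$. The system for $(Y, Y'/\sigma)$ has a coefficient matrix of $L_1$-norm at most $c\sigma$, so Gronwall's inequality gives $|F| \le c\sigma e^{c\sigma}$. Hence the entries of $F$ and $F^{-1}$ are entire functions of order at most $1/2$.

We use two textbook facts about such functions \cite[Chapters~V and VIII]{Tit39}.
\begin{itemize}
\item[(PL)] An entire function of order at most $1/2$ that is bounded on two distinct rays from the origin is constant. This is the Phragm\'en-Lindel\"of theorem in two angles of opening less than $2\pi$, followed by Liouville's theorem.
\item[(H)] Two entire functions of order at most $1/2$ that do not vanish identically and have the same zeros, with multiplicities, differ by a non-zero constant factor. This is a case of Hadamard's factorization theorem.
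\end{itemize}

\subsection{Diagonalization on two rays} \label{sec:rays}

\begin{lem} \label{lem:rays}
There are two distinct rays from the origin in the $\la$-plane, each of which can be parametrized by $\tau > 0$ so that
$$
-\la W = K^2, \qquad K = \tau D, \qquad D = \diag\{d_1, d_2\}, \qquad \re d_1 = \re d_2 = 1.
$$
The matrix $D$ depends only on $W$ and on the ray.
\end{lem}

\begin{proof}
Let $\delta_j^2 = -w_j$. By \eqref{W}, the quotient $\delta_1/\delta_2$ is not real, so $\rho \mapsto (\re \rho\delta_1, \re \rho\delta_2)$ is a real-linear bijection of $\mathbb C$ onto $\mathbb R^2$. The preimages $\rho_{\pm}$ of $(1, \pm 1)$ are linearly independent over $\mathbb R$, so the rays $\la = \tau^2 \rho_{\pm}^2$ are distinct. Take $D = \rho_{\pm} \diag\{\delta_1, \pm\delta_2\}$.
\end{proof}

On either ray, we pass to the variables $y_{\pm} = Y \pm K^{-1} Y'$, that is,
\begin{equation} \label{Om}
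y = \begin{bmatrix} y_+ \\ y_- \end{bmatrix} = \Omega \begin{bmatrix} Y \\ Y' \end{bmatrix}, \qquad
\Omega = \begin{bmatrix} I & K^{-1} \\ I & -K^{-1} \end{bmatrix}, \qquad
\Omega^{-1} = \frac12 \begin{bmatrix} I & I \\ K & -K \end{bmatrix}.
\end{equation}
Equation \eqref{eqY} becomes $y_{\pm}' = \pm K y_{\pm} \pm \frac12 K^{-1} Q\,(y_+ + y_-)$. We write this as
\begin{equation} \label{sys}
y' = (A + B(x))\, y, \qquad A = \diag\{K, -K\}, \qquad \|B\|_1 \le c/\tau.
\end{equation}

The condition $V(Y) = 0$ says that $TY'(1) = 0$ and $T^{\perp} Y(1) = 0$. By \eqref{Om}, this is equivalent to $(TD + T^{\perp})\, y_+(1) = (TD - T^{\perp})\, y_-(1)$. The matrix on the left is invertible: if it annihilates $h$, then $h = Th$ and $TDh = 0$, so $h^{\dagger} h = \re (h^{\dagger} D h) = 0$, where $\dagger$ is the conjugate transpose. Therefore
\begin{equation} \label{G}
V(Y) = 0 \quad \Longleftrightarrow \quad y_+(1) = G y_-(1),
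\end{equation}
with a matrix $G$ independent of $\tau$ and $Q$. For the problem with involution, $G = \diag\{1,-1\}$.

All estimates on the rays come from the following two inequalities. If a scalar function satisfies $f' = af + r$ on $[0,1]$ with a constant $a$, then
\begin{align} \label{fw}
|f(x)| & \le e^{x \re a} |f(0)| + \|r\|_1 && \text{if } \re a \le 0, \\ \label{bw}
|f(x)| & \le |f(1)| + \|r\|_1 && \text{if } \re a \ge 0.
\end{align}
They follow from $f(x) = e^{a(x - x_0)} f(x_0) + \int_{x_0}^x e^{a(x-t)} r(t)\,dt$ with $x_0 = 0$ and $x_0 = 1$, respectively.

\section{Matrix Sturm-Liouville operator} \label{sec:matr}

The solutions of \eqref{eqY} with $V(Y) = 0$ form a two-dimensional space. If $\la$ is not an eigenvalue of \eqref{eqY}-\eqref{bc}, then $Y \mapsto Y(0)$ maps this space bijectively onto $\mathbb C^2$. The \textit{Weyl matrix} $M(\la)$ is then defined by
$$
Y'(0) = M(\la) Y(0) \quad \text{for all solutions } Y \text{ with } V(Y) = 0.
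$$

\begin{lem} \label{lem:M}
On both rays, $\la$ is not an eigenvalue for large $\tau$, and $M(\la) = -\tau D + O(1)$ as $\tau \to \iy$.
\end{lem}

\begin{proof}
Let $Y$ be a solution with $V(Y) = 0$, and put $N = \max_x |y(x)|$, so that $\|By\|_1 \le cN/\tau$. Apply \eqref{fw} to the components of $y_-$, and then \eqref{bw} and \eqref{G} to those of $y_+$:
$$
|y_-(x)| \le e^{-\tau x} |y_-(0)| + cN/\tau, \qquad |y_+(x)| \le c e^{-\tau} |y_-(0)| + cN/\tau.
$$
For large $\tau$, these inequalities give first $N \le c|y_-(0)|$ and then $|y_+(0)| \le c |y_-(0)|/\tau$. As $y_+(0) + y_-(0) = 2Y(0)$, it follows that $|y_-(0)| \le c|Y(0)|$. Hence
$$
N \le c|Y(0)|, \qquad |Y'(0) + KY(0)| = |K y_+(0)| \le c |Y(0)|.
$$
The first bound shows that $Y(0) = 0$ forces $Y = 0$. The second shows that $|M + K| \le c$.
\end{proof}

\begin{ip} \label{ip:matr}
Recover the potential $Q$ from the Weyl matrix, when $W$ and $T$ are known.
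\end{ip}

Take a second problem with the same $W$ and $T$ and with a potential $\tilde Q$. A tilde marks the objects that belong to it.

\begin{thm} \label{thm:matr}
Suppose that $M(\la) = \tilde M(\la)$ wherever both matrices are defined. Then the potentials $Q$ and $\tilde Q$ coincide almost everywhere.
\end{thm}

\begin{proof}
Put $P(x,\la) = F(x,\la) \tilde F(x,\la)^{-1}$. Fix one of the two rays, and let $\tau$ be so large that $M(\la)$ and $\tilde M(\la)$ exist. Consider
$$
H(x) = \Omega P(x,\la) \Omega^{-1} - I = \begin{bmatrix} H_{11} & H_{12} \\ H_{21} & H_{22} \end{bmatrix},
$$
where the blocks are of size $2 \times 2$. We have $I + H = (\Omega F)(\Omega \tilde F)^{-1}$, and $\Omega F$, $\Omega \tilde F$ solve \eqref{sys} with $B$, $\tilde B$, respectively. Hence
\begin{equation} \label{eqH}
H' = AH - HA + R, \qquad H(0) = 0, \qquad R := B(I + H) - (I + H)\tilde B.
\end{equation}

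\textit{Step 1: the boundary condition at $x = 1$.}
Let $\tilde Y$ be any solution of the second equation with $V(\tilde Y) = 0$. Let $Y$ be the solution of the first equation with $V(Y) = 0$ and $Y(0) = \tilde Y(0)$. Since $M = \tilde M$, we also have $Y'(0) = \tilde Y'(0)$. So $P(1,\la)$ takes the Cauchy data of $\tilde Y$ at $1$ to those of $Y$. By \eqref{G}, this means that $I + H(1)$, and therefore $H(1)$, maps the plane $\{(Gh, h) \colon h \in \mathbb C^2\}$ into itself. In terms of blocks,
\begin{equation} \label{bcH}
H_{11} G + H_{12} = G (H_{21} G + H_{22}) \quad \text{at } x = 1.
\end{equation}

\textit{Step 2: the estimate.}
Write $A = \diag\{a_1, \dots, a_4\}$. The entries of \eqref{eqH} are the scalar equations $h_{jk}' = (a_j - a_k) h_{jk} + r_{jk}$. The number $\re(a_j - a_k)$ equals $0$ in the blocks $H_{11}$ and $H_{22}$, equals $-2\tau$ in $H_{21}$, and equals $2\tau$ in $H_{12}$. Since $H(0) = 0$, inequality \eqref{fw} gives
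$$
|H_{11}(x)|, \ |H_{21}(x)|, \ |H_{22}(x)| \le \|R\|_1, \qquad x \in [0,1].
$$
Then $|H_{12}(1)| \le c\|R\|_1$ by \eqref{bcH}, and \eqref{bw} gives $|H_{12}(x)| \le c\|R\|_1$ on $[0,1]$. Combining these bounds with the definition of $R$, we get
$$
\max_x |H(x)| \le c \|R\|_1 \le \frac{c}{\tau} \Bigl( 1 + \max_x |H(x)| \Bigr).
$$
Thus $\max_x |H(x)| = O(1/\tau)$ as $\tau \to \iy$.

\textit{Step 3: conclusion.}
By \eqref{Om}, the matrix $\Omega$ and the upper two rows of $\Omega^{-1}$ are bounded as $\tau \to \iy$. So the upper two rows of $P - I = \Omega^{-1} H \Omega$ tend to zero on both rays. For each fixed $x$, their entries are entire in $\la$ of order at most $1/2$, and by (PL) they vanish identically.

Since $F - \tilde F = (P - I)\tilde F$, the upper two rows of $F$ and $\tilde F$ coincide. For a fixed $\la$, these rows form a $(2 \times 4)$ matrix $X(x)$ of rank two that solves \eqref{eqY} with both potentials. Hence $(Q - \tilde Q) X = 0$, and $Q = \tilde Q$ almost everywhere.
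\end{proof}

\section{Operators with involution} \label{sec:inv}

We return to \eqref{equ}, with $Q$, $W$, $T$ as in Subsection~\ref{sec:red}. The five eigenvalue problems are given by the boundary conditions
\begin{gather*}
\mathcal L \colon u(-1) = u(1) = 0, \\
\mathcal L_{11} \colon u'(-1) = u(1) = 0, \qquad \mathcal L_{12} \colon u(-1) = u'(-1) = 0, \\
\mathcal L_{21} \colon u(1) = u'(1) = 0, \qquad \mathcal L_{22} \colon u(-1) = u'(1) = 0.
\end{gather*}

Let $u_1, u_2$ be the solutions of \eqref{equ} with $u_1(0) = u_2'(0) = 1$ and $u_1'(0) = u_2(0) = 0$. They form a basis of all solutions. Let $\mathcal Z(x)$ be the matrix whose columns are the corresponding vectors $Z(x)$ from \eqref{Z}. Then
$$
\mathcal Z(0) = \begin{bmatrix} u_1(-1) & u_2(-1) \\ u_1(1) & u_2(1) \end{bmatrix}, \qquad
\mathcal Z'(0) = \begin{bmatrix} u_1'(-1) & u_2'(-1) \\ -u_1'(1) & -u_2'(1) \end{bmatrix}.
$$
The characteristic function of $\mathcal L$ is $\Delta(\la) = \det \mathcal Z(0)$. The characteristic function $\Delta_{jk}(\la)$ of $\mathcal L_{jk}$ is the determinant obtained when the $k$-th row of $\mathcal Z(0)$ is replaced by the $j$-th row of $\mathcal Z'(0)$. The spectra $\Lambda$ and $\Lambda_{jk}$ are the zeros of these functions, counted with multiplicities.\footnote{In \cite{Bond22}, the solutions are normalized at $\pm 1$ instead of $0$. The multiplicities are the same. Indeed, up to non-zero constant factors, the two versions of each characteristic function are the determinants of the same four boundary forms on the fundamental matrices $F(x,\la)$ and $F(x,\la)F(1,\la)^{-1}$, and $\det F = 1$.}

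The Cauchy data of $U\mathcal Z$ at $x = 1$ do not depend on $\la$, and $F(1,\la)^{-1}$ takes them to the data at $x = 0$. So the five characteristic functions are entire of order at most $1/2$. The definition of the Weyl matrix gives $U \mathcal Z'(0) = M U \mathcal Z(0)$. Hence, by Cramer's rule,
\begin{equation} \label{cramer}
\mathcal M(\la) := U M(\la) U = \mathcal Z'(0) \mathcal Z(0)^{-1} = \Bigl[ \frac{\Delta_{jk}(\la)}{\Delta(\la)} \Bigr]_{j,k = 1,2}
\end{equation}
whenever $\Delta(\la) \ne 0$.

\begin{ip} \label{ip:5}
Recover $p$ and $q$ from the five spectra $\Lambda$, $\Lambda_{11}$, $\Lambda_{12}$, $\Lambda_{21}$, $\Lambda_{22}$.
\end{ip}

A tilde now refers to equation \eqref{equ} with the same $\al$ and with coefficients $\tilde p, \tilde q \in L_1(-1,1)$.

\begin{thm} \label{thm:5}
Let $\al \in (-1,1) \cup (\mathbb C \setminus \mathbb R)$. If $\Lambda = \tilde\Lambda$ and $\Lambda_{jk} = \tilde\Lambda_{jk}$ for $j,k = 1,2$, multiplicities included, then $p = \tilde p$ and $q = \tilde q$ almost everywhere on $(-1,1)$.
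\end{thm}

\begin{proof}
Fix one of the two rays. By Lemma~\ref{lem:M}, $\Delta$ and $\tilde\Delta$ do not vanish on it for large $\tau$, and both $\tau^{-1} \mathcal M$ and $\tau^{-1} \tilde{\mathcal M}$ tend to
$$
-UDU = -\frac12 \begin{bmatrix} d_1 + d_2 & d_1 - d_2 \\ d_1 - d_2 & d_1 + d_2 \end{bmatrix}.
$$
All four entries of this matrix are non-zero, because $d_1^2/d_2^2 = w_1/w_2 \ne 1$. Hence no characteristic function vanishes identically, and $\mathcal M_{jk}/\tilde{\mathcal M}_{jk} \to 1$ along the ray. By (H) and \eqref{cramer}, each quotient $\mathcal M_{jk}/\tilde{\mathcal M}_{jk}$ is constant, so it equals $1$. Thus $M = \tilde M$. Theorem~\ref{thm:matr} gives $Q = \tilde Q$, and \eqref{Q} gives $p = \tilde p$ and $q = \tilde q$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:matr} uses the weight only through Lemma~\ref{lem:rays}. It therefore applies to matrices of any size whenever two such rays exist, in particular when $W = I$.
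\end{remark}

\begin{remark}
A count shows why these rays are the right ones. In a generic direction, $\re(a_j - a_k) > 0$ for six entries of $H$, whereas \eqref{bcH} consists of four scalar relations. On the rays of Lemma~\ref{lem:rays} there are exactly four such entries, and \eqref{bcH} determines them. For real $\al$ with $|\al| > 1$ there are no such rays. That case lies outside the theorem of \cite{Bond22}, and we make no claim about it.
\end{remark}

\end{document}
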